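# Exact Cut Posteriors for Copula Models: Near-Linear Computation and Sharp Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian inference for a copula can be protected from a misspecified marginal by keeping only the ranks of that variable. The exact likelihood of the retained data is an integral whose dimension grows with the sample size $n$, and modular methods for general copulas replace it with a pseudo likelihood. We show that, for a fixed number of variables and any choice of marginals to cut, the exact likelihood can be evaluated in near-linear time on data from the model. The result covers the Gaussian, Student t, skew-normal, skew-t, Clayton, Gumbel and Frank copulas, and it yields a near-linear time sampler for the exact cut posterior. We also find how much smoothness polynomial-time computation requires. For data from the model, a Lipschitz log density is enough, and every smaller Hölder exponent gives a problem as hard as partite planted clique. For arbitrary data, a Lipschitz gradient is enough, and every Hölder exponent below two gives an NP-hard problem. One consequence is that undetectably small misspecification of the marginals can make an easy bivariate testing problem computationally hard.

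## 1 Introduction

A copula model describes the dependence between $d$ variables separately from their marginal distributions. In a conventional Bayesian analysis the two parts are still coupled, so a poor model for one marginal can distort inference about the dependence. Cutting feedback (Plummer, 2015) prevents this. For a continuous variable the natural cut keeps the ranks and discards the values, because the ranks do not depend on the marginal distribution.

The exact likelihood of the ranks has clear statistical appeal. It gives a true conditional distribution, so credible sets have exact coverage on average over the prior, whatever the cut marginals are. For Gaussian copulas its asymptotic information was identified by Hoff, Niu and Wellner (2014), while pseudo likelihood estimators are inefficient in general (Genest and Werker, 2002).

The obstacle is computation. The formula of Hoeffding (1951) expresses the likelihood as an integral over $n$ order statistics for each cut marginal. In regression, Pettitt (1982) approximates it analytically and Doksum (1987) by simulation. For latent Gaussian models, Hoff (2007) and Hoff and Basu (2026) use Gibbs samplers. When the latent density is log-concave, general integration algorithms also apply (Lovász and Vempala, 2006), with costs of high polynomial order. For general copulas, Smith et al. (2025) define the cut posterior with a pseudo likelihood instead. Kock et al. (2026) extend their construction so that each marginal can be cut separately. We know of no earlier polynomial-time guarantee for the exact likelihood of a general copula, and of no matching hardness result.

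We make three contributions. The first is an unbiased estimator of the exact likelihood, for any of the $2^d$ cuts. For the common tail dependent families it has relative error $\varepsilon$ at cost $n(\log n/\varepsilon)^{O(1)}$. It is a particle filter that generates the order statistics from the median outwards, and it needs no convexity or mixing assumption. A sampler for the exact cut posterior follows at a cost of the same form.

The second is a sharp smoothness threshold for data from the model. Linear time suffices when the log density is Lipschitz. Below that smoothness no polynomial-time method exists, under a planted clique conjecture.

The third is a sharp threshold for arbitrary data, which covers misspecification of the copula itself. Polynomial time suffices when the log density has a Lipschitz gradient. Below that smoothness the problem is NP-hard for a single fixed bivariate copula. The closest hardness result we know concerns counting the occurrences of one finite permutation in another (Opler, 2026).

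Section 2 sets out the background, and Section 3 describes the algorithms. Section 4 states and interprets the results, and Section 5 concludes. All proofs are in the Appendix.

## 2 Background

### 2.1 Copula models

Let $y_1,\dots,y_n$ be independent $d$-vectors with continuous marginals $F_1,\dots,F_d$ and a positive copula density $c(\cdot\,;\psi)$. The array $U$ with entries $U_{ij}=F_j(y_{ij})$ has density
$$W(u)=\prod_{i=1}^n c(u_{i1},\dots,u_{id};\psi).$$
Each of its columns is a sample of independent uniform variables.

### 2.2 Cutting feedback with the exact likelihood

Let $D\subseteq\{1,\dots,d\}$ index the cut marginals, which are unknown and arbitrary. The others have parametric densities $f_j(\cdot\,;\eta_j)$, and $\theta$ collects $\psi$ and these $\eta_j$. The retained data $X$ are the ranks of the columns in $D$ and the values of the other columns.

Given $X$ and $\theta$, form a random array $V$ as follows. For $j\notin D$, set $V_{ij}=F_j(y_{ij};\eta_j)$. For each $j\in D$, draw $n$ fresh uniform variables and arrange them to have the observed ranks. Under Lebesgue measure, ranks and order statistics are independent. This gives Hoeffding's formula
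$$p(X\mid\theta)=\frac{Z}{(n!)^{|D|}}\prod_{i=1}^n\prod_{j\notin D}f_j(y_{ij};\eta_j),\qquad Z=\mathbb E\{W(V)\mid X\}.\tag{1}$$
For the same reason, the law of $U$ given $X$ has density $W/Z$ with respect to that of $V$. Hence, for any set $G$ that may depend on $X$,
$$\mathbb E\left[Z^{-1}W(V)\,\mathbf 1\{V\in G\}\right]=\mathbb P(U\in G).\tag{2}$$

The exact cut posterior is $p_{\rm cut}(\theta\mid X)\propto p(\theta)p(X\mid\theta)$. Parameters of the cut marginals can be drawn afterwards from their conventional conditional posterior. That step is an ordinary parametric computation, and we do not consider it.

### 2.3 Accuracy and cost

An estimator $\widehat Z\ge0$ is *$\varepsilon$-accurate* if
$$\mathbb E\,|\widehat Z/Z-1|\le\varepsilon,$$
where the expectation is over the algorithm and over $X\sim p(\cdot\mid\theta)$. Equivalently, the estimated likelihood has expected $L^1$ error at most $\varepsilon$ as a function of $X$.

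In upper bounds we give unit cost to arithmetic, elementary functions, uniform random numbers and evaluations of the model's densities and marginal distribution functions. Lower bounds concern randomized Turing machines that read the data to polynomially many bits. One of them uses the following special case of the partite planted clique conjecture of Brennan and Bresler (2020).

**Conjecture 1.** Divide $2k^3$ vertices into $2k$ known parts of size $k^2$, and include each edge independently with probability $1/2$. Under the alternative, choose one vertex uniformly from each part and join all the chosen vertices. No polynomial-time test has error probabilities summing to at most $1/2$ for all large $k$.

## 3 Computing the exact cut posterior

### 3.1 Order statistics by scale

Let $m=\lceil n/2\rceil$. By the representation of Rényi (1953), the order statistics of one cut column can be written as
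$$\log V_{(k)}=\log A-\sum_{l=k}^{m-1}\frac{E_l}{l}\quad(k\le m),\qquad
\log(1-V_{(n+1-k)})=\log(1-A)-\sum_{l=k}^{n-m}\frac{E_l'}{l}\quad(k\le n-m).$$
Here $A\sim{\rm Beta}(m,n+1-m)$ is the median, the $E_l,E_l'$ are standard exponential, and all are independent.

Let $z$ be the array of these left-hand sides, placed according to the observed ranks. Let $\bar z$ be its value when every median is $1/2$ and every exponential is $1$. For an array $a$ supported on the cut columns, write $H(a)$ for $\log W$ at the point with $z=\bar z+a$, the uncut columns being held fixed.

Fix $\lambda\ge1$. Put $K_s=n2^{-s-1}$, and define $T$ by $3600\lambda\le K_{T-1}<7200\lambda$. We group the variables of all the cut columns into blocks:

- block $0$ contains the medians;
- block $s$, for $1\le s<T$, contains the exponentials with $K_s<l\le K_{s-1}$;
- block $T$ contains the exponentials with $l\le K_{T-1}$.

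Then $z-\bar z=\Delta^0+\dots+\Delta^T$, where $\Delta^s$ is the contribution of block $s$. The entries of $\Delta^0$ are $\log(2A)$ or $\log(2-2A)$. For $s\ge1$, the entries of $\Delta^s$ are partial sums of $-(E_l-1)/l$ or $-(E_l'-1)/l$, and at most $2dK_{s-1}$ of them are nonzero.

### 3.2 A particle filter over scales

Call block $s$ *regular* if
$$\|\Delta^s\|_\infty\le3\sqrt{\lambda/K_s}\quad(s<T),\qquad\|\Delta^T\|_1\le4dK_{T-1}\quad(s=T),$$
with entrywise norms. Call it *admissible* if it is regular and $|H(\Delta^s)-H(0)|\le C_0L\lambda$. Here $C_0$ depends only on $d$, and $L$ is a smoothness bound specified in Section 4. Let $G$ be the set of arrays whose blocks are all admissible.

**Algorithm 1.**

1. Start $N$ equally weighted particles at $a=0$.
2. For $s=0,\dots,T$, generate $N$ new particles independently. For each one, select a current particle $a$ with probability proportional to its weight, draw block $s$ afresh, and move to $a+\Delta^s$. Its new weight is
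$$w_s=\mathbf 1\{\text{block $s$ is admissible}\}\exp\{H(a+\Delta^s)-H(a)\}.$$
Let $\bar w_s$ be the mean weight.
3. Set $\widehat Z_G=e^{H(0)}\prod_s\bar w_s$, or zero if all weights vanished at some stage.
4. Draw one independent $V$ and return $\widehat Z=\widehat Z_G+W(V)\mathbf 1\{V\notin G\}$.

### 3.3 Sampling the parameters

The estimator is nonnegative and unbiased. It can therefore be used in a pseudo-marginal chain (Andrieu and Roberts, 2009) that targets $p_{\rm cut}$ exactly. For an explicit running time we use importance sampling with estimated likelihoods, as in Tran et al. (2013).

**Algorithm 2.** Draw $M$ points uniformly from the ball $\mathcal B$ of radius $\rho$ around a pilot estimate $\widehat\theta(X)$. Weight each by its prior density times an independent $\varepsilon'$-accurate estimate of (1). Return one point with probability proportional to its weight, or any point if all weights vanish.

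## 4 Theoretical behavior of the algorithms

### 4.1 Near-linear time results

Common copula densities are unbounded at the corners of the cube, so we measure smoothness on the logistic scale. For a twice continuously differentiable $c$, let
$$\ell(t)=\log c\Big(\frac1{1+e^{-t_1}},\dots,\frac1{1+e^{-t_d}}\Big),\qquad
L(r)=\sup_{\|t\|_\infty\le r}\ \max_{j,k}\{1,\ |\partial_j\ell(t)|,\ |\partial_j\partial_k\ell(t)|\}.$$

**Theorem 1.** There are constants $C_0$ and $C$, depending only on $d$, with the following property. Let $n\ge C$, $e^{-\sqrt n}\le\varepsilon\le1/2$ and $L\ge L(C\log(n/\varepsilon))$. Run Algorithm 1 with $\lambda=\log(C\varepsilon^{-1}\log n)$ and $N=\lceil e^{CL\lambda}\rceil$. Then, for every cut $D$, we have $\mathbb E(\widehat Z\mid X)=Z$, the estimator is $\varepsilon$-accurate, and its cost is
$$n\left(\frac{\log n}{\varepsilon}\right)^{O(L)}.$$

The next lemma shows that the theorem applies to the families in common use.

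**Lemma 1.** The function $L(r)$ is bounded for the Student t, skew-t, Gumbel and Frank copulas, and for the Clayton copula with positive parameter. It is also bounded for their reflections and finite mixtures. For the Gaussian and skew-normal copulas, $L(r)=O(\sqrt r)$ as $r\to\infty$.

For fixed $\varepsilon$, the cost is thus $n(\log n)^{O(1)}$ in the first group and $n^{1+o(1)}$ in the second.

Posterior sampling uses Assumptions 1–3 in Appendix A.2. They ask for a compact parameter space, Lipschitz dependence on $\theta$ in Hellinger distance, and a pilot estimator with nearly the root-$n$ rate.

**Theorem 2.** Suppose Assumptions 1–3 hold, $n$ is large and $1/n\le\varepsilon\le1/2$. Then $\rho$, $M$ and $\varepsilon'$ can be chosen, with $M$ and $1/\varepsilon'$ at most $(\varepsilon^{-1}\log n)^{O(1)}$, so that the output law $q(\cdot\mid X)$ of Algorithm 2 satisfies
$$\sup_{\theta_0}\ \mathbb E_{\theta_0}\,\big\|q(\cdot\mid X)-p_{\rm cut}(\cdot\mid X)\big\|_{\rm TV}\le\varepsilon .$$
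If one bound $L$ is valid in Theorem 1 at accuracy $\varepsilon'$ for all $\theta$, the cost beyond computing the pilot is $n(\varepsilon^{-1}\log n)^{O(L)}$.

### 4.2 Sharp smoothness thresholds

We now ask how much smoothness any efficient method needs. In this subsection smoothness refers to $\log c$ on the closed unit cube. For $\alpha\le1$, smoothness $\alpha$ means Hölder continuity with exponent $\alpha$. For $1<\alpha\le2$, it means that the gradient is Hölder continuous with exponent $\alpha-1$.

**Theorem 3 (data from the model).**

(i) Suppose $|\log c(u)-\log c(v)|\le L\|u-v\|_1$. For every $n$, every $D$ and every $\varepsilon\le1/2$, the mean of $\lceil\varepsilon^{-C}\rceil$ independent copies of $W(V)$ is $\varepsilon$-accurate. Here $C$ depends only on $L$ and $d$, so the cost is linear in $n$.

(ii) Let $0<\alpha<1$. There are an integer $q$ and explicit bivariate copula densities $c_k$, with the $\log c_k$ uniformly bounded in $\alpha$-Hölder norm, such that the following holds. Consider testing independence against $c_k$ from $n=k^{2q}$ observations.

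- (a) A test based on the ranks has both error probabilities tending to zero.
- (b) Under Conjecture 1, no polynomial-time test has error probabilities summing to at most $1/3$ for all large $k$, uniformly over marginal densities on $[0,1]$ that lie within $6/(k\sqrt n)$ of $1$. The test may use the values as well as the ranks.
- (c) Under Conjecture 1, with both marginals cut, no polynomial-time estimator of $Z$ is $1/20$-accurate for $c_k$ for all large $k$.

**Theorem 4 (arbitrary data).**

(i) Suppose the partial derivatives of $\log c$ can be evaluated and are bounded by $L\ge1$, and its gradient is $L$-Lipschitz in Euclidean norm. For every $n\ge2$, every $D$ and every $X$, an estimate with $|\widehat Z/Z-1|\le\varepsilon$ can be computed with probability at least $3/4$ at cost $n^{O(dL)}\varepsilon^{-O(1)}$.

(ii) Let $\alpha<2$. There are an integer $q$ and one explicit bivariate copula of smoothness $\alpha$ such that, given the two rank vectors, it is NP-hard to approximate $Z$ within a factor $\exp(n^{1/q})$.

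### 4.3 Interpretation of results

Theorems 3 and 4 classify the cost of the exact cut as follows.

| Smoothness of $\log c$ | Data from the model | Arbitrary data |
|---|---|---|
| $\alpha<1$ | hard under Conjecture 1 | NP-hard |
| $1\le\alpha<2$ | linear time | NP-hard |
| $\alpha=2$ | linear time | polynomial time |

Part (i) of Theorem 3 suggests a simple change to current practice for Lipschitz copulas. One replaces the scaled ranks in the pseudo likelihood by random uniform order statistics and averages. This is the simulation idea of Doksum (1987), and the number of draws it needs does not grow with $n$.

Copulas with singular corners fall outside that result. Each of about $\log n$ scales in the tails can then add a fluctuation of order one to $\log W$. The proof of Theorem 1 shows that the interaction between two scales decays geometrically with their separation. Resampling therefore makes the errors from different scales add instead of multiply.

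Part (ii) of Theorem 3 shows that robustness can have a purely computational price. With known marginals, the likelihood ratio test solves that problem in linear time. Now let the marginal densities be uncertain by $o(n^{-1/2})$, which the data on each variable alone cannot detect. The ranks still carry enough information to solve the problem, but under Conjecture 1 no efficient procedure can use it.

## 5 Conclusion

For the standard copula families, the exact cut posterior can be computed at nearly the same order of cost in $n$ as one evaluation of a pseudo likelihood. The smoothness needed for polynomial-time computation is one derivative for data from the model and two for arbitrary data.

The results have limits. Our cost bounds grow at least exponentially with $d$, the constants are not tuned, and we have not tested the algorithms numerically. Theorems 1 and 2 assume continuous data, with the copula and the uncut marginals correctly specified. Tied data and growing dimension are the main cases left open.

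# Appendix

## A Assumptions and proofs of main results

We often use the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990). For $n$ uniform order statistics it gives
$$\mathbb P\Big(\max_r|V_{(r)}-r/n|>x\Big)\le2e^{-2nx^2}.\tag{3}$$

### A.1 Proof of Theorem 1

In this proof, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $d$. The conditions on $n$ and $\varepsilon$ ensure that $1\le T<\log_2n$ and $\lambda\le2\log(n/\varepsilon)$.

**Step 1. Blocks are regular with high probability.** We argue one column at a time, so the bounds apply to the blocks of $U$ as well as to those of $V$.

By (3), with probability at least $1-2e^{-\lambda}$,
$$|2A-1|\le\sqrt{\lambda/K_0}+1/n\le2\sqrt{\lambda/K_0}\le1/30.$$
This implies the required bound on $\Delta^0$.

Let $1\le s<T$ and put $\tau=\frac12\sqrt{\lambda K_s}$. We have $\log\mathbb Ee^{x(E_l-1)}\le x^2$ for $|x|\le1/2$, and $\sum_{l>K_s}l^{-2}\le2/K_s$. Apply Doob's inequality to the exponential of $\pm\tau$ times the partial sums. For each sign and each tail, they exceed $3\sqrt{\lambda/K_s}$ with probability at most $e^{\lambda/2-3\lambda/2}=e^{-\lambda}$.

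For $s=T$, one tail contributes at most $\sum_{l\le K_{T-1}}|E_l-1|$ to $\|\Delta^T\|_1$. Since $\mathbb Ee^{|E_l-1|/2}\le2$, this sum exceeds $2K_{T-1}$ with probability at most $(2/e)^{K_{T-1}}\le e^{-\lambda}$.

Say that $X$ is *in range* if every uncut $U_{ij}$ has logit at most $\log n+\lambda$ in absolute value. This fails with probability at most $2de^{-\lambda}$. Let $\Omega$ be the event that $X$ is in range and all blocks of $U$ are regular. Then $\mathbb P(\Omega^c)\lesssim Te^{-\lambda}$.

**Step 2. Interactions between scales are summable.** Let $\mathcal K$ be the convex set of sums $a^0+\dots+a^T$, where $a^s$ is supported on the entries affected by block $s$ and
$$\|a^s\|_\infty\le6\sqrt{\lambda/K_s}\quad(s<T),\qquad\|a^T\|_1\le4dK_{T-1},\qquad\bar z+a^T\le-\log2 .$$
The last inequality holds entrywise for $0$ and for every $\Delta^T$, because exponentials are nonnegative.

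We have $\sum_{s<T}6\sqrt{\lambda/K_s}<0.35$. So for $a\in\mathcal K$, every entry of $\bar z+a$ lies between $-\log n-O(\lambda)$ and $\log(3/4)$. The logit of a coordinate equals $\pm\{z-\log(1-e^z)\}$, whose first two derivatives are bounded on this range. If $X$ is in range and $C$ is large, it follows that on $\mathcal K$, for all directions $a,b$,
$$|\nabla H\cdot b|\lesssim L\|b\|_1,\qquad|\nabla^2H[a,b]|\lesssim L\langle a,b\rangle,\qquad\text{where }\langle a,b\rangle=\sum_{i,j,k}|a_{ij}||b_{ik}|.\tag{4}$$

Every component of a member of $\mathcal K$ satisfies $\|a^s\|_1\lesssim\sqrt{\lambda K_s}$, including $s=T$. Hence, for components $a^s$ and $b^{s'}$ with $s\le s'$ and $s<T$,
$$\langle a^s,b^{s'}\rangle\le d\,\|a^s\|_\infty\|b^{s'}\|_1\lesssim\lambda\,2^{-(s'-s)/2}.\tag{5}$$

Let $a$ be a sum of regular blocks with distinct indices at most $s$. Let $b$ be a sum of regular blocks with distinct indices above $s$. Summing the geometric series in (5) gives $\langle a,b\rangle\lesssim\lambda$. Integrating (4) over the parallelogram spanned by $a$ and $b$ then gives
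$$H(a+b)-H(a)=H(b)-H(0)+O(L\lambda).\tag{6}$$

**Step 3. Blocks are admissible with high probability.** By (4), a regular last block is admissible if $X$ is in range and $C_0$ is large. Fix $s<T$, and let $\Delta$ be the total displacement $z-\bar z$ of $U$. Let $b$ be either the array $\Delta^s$ of $U$, or the array produced by an independent draw of block $s$. Write $b^j$ for $b$ with all columns except the $j$th set to zero.

Condition on column $j$ of $U$ and on the independent draw. This fixes $b^j$. The remaining parts of the rows are then independent, with densities $c(U_{ij},\cdot)$. Consider
$$\Lambda_\pm=\exp\{H(\Delta\pm b^j)-H(\Delta)\},$$
defined as zero if a coordinate leaves $(0,1)$. It is a product of ratios $c(u_i',\cdot)/c(U_{ij},\cdot)$ with the $u_i'$ fixed. By continuity and Fatou's lemma, $\int c(u',\cdot)\le1$ for every $u'\in(0,1)$. Thus $\mathbb E\Lambda_\pm\le1$. Outside an event of probability $2de^{-\lambda}$, we have $\log\Lambda_\pm\le\lambda$ for both signs and all $j$.

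If $\Omega$ holds and $b$ is regular, then $\Delta\pm b^j\in\mathcal K$. By (4) and (5),
$$\log\Lambda_\pm=\pm\nabla H(\Delta)\cdot b^j+O(L\lambda).$$
Using both signs and summing over $j$ gives $|\nabla H(\Delta)\cdot b|\lesssim L\lambda$. For $0\le x\le1$, the same two bounds give
$$|\nabla H(xb)\cdot b-\nabla H(\Delta)\cdot b|\lesssim L\{\langle\Delta,b\rangle+\langle b,b\rangle\}\lesssim L\lambda.$$
Integrating over $x$ shows that $|H(b)-H(0)|\le C_0L\lambda$ for a suitable $C_0$. So, for either choice of $b$,
$$\mathbb P(\Omega,\ b\text{ is not admissible})\lesssim e^{-\lambda}.$$

Call $X$ *good* if it is in range and, given $X$, a fresh draw of each block is admissible with probability at least $1/2$. Markov's inequality and a union bound over $s$ yield
$$\mathbb P(U\notin G)+\mathbb P(X\text{ is not good})\lesssim Te^{-\lambda}.\tag{7}$$

**Step 4. Variance of the filter.** This martingale argument is of the kind used by Cérou, Del Moral and Guyader (2011). Condition on $X$, and put $Z_G=\mathbb E[W(V)\mathbf 1\{V\in G\}\mid X]$. For a particle $a$ at stage $s$, define
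$$h_s(a)=\mathbb E\big[\mathbf 1\{\text{blocks }s+1,\dots,T\text{ are admissible}\}\exp\{H(a+\Delta^{s+1}+\dots+\Delta^T)-H(a)\}\big],$$
with the later blocks drawn afresh. Let $M_{-1}=e^{H(0)}h_{-1}(0)=Z_G$, and for $s\ge0$ let
$$M_s=e^{H(0)}\,\bar w_0\cdots\bar w_{s-1}\ \frac1N\sum_{\text{particles}}w_sh_s.$$
Then $M_T=\widehat Z_G$.

Given the earlier stages, the $N$ summands are independent and identically distributed. Their mean $\mu$ is the weighted average of $h_{s-1}$ over the previous particles. Hence $M_s$ is a martingale. Together with step 4 of the algorithm, this proves unbiasedness for every $X$.

Now let $X$ be good, and consider a path of admissible blocks. By (6) there is $\kappa\lesssim L\lambda$ such that $w_s$ and $h_s(a)/h_s(0)$ both lie in $[e^{-\kappa},e^\kappa]$. Thus $w_sh_s\le e^{2\kappa}h_s(0)$, while $\mu\ge\frac12e^{-2\kappa}h_s(0)$. Each summand therefore has variance at most $B\mu^2$, where $B=2e^{4\kappa}$. It follows that $\mathbb EM_s^2\le(1+B/N)\,\mathbb EM_{s-1}^2$, and so
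$${\rm Var}(\widehat Z_G\mid X)\le Z^2\{(1+B/N)^{T+1}-1\}.$$

**Step 5. Combining terms.** A nonnegative variable has mean absolute deviation at most twice its mean. Apply this to $\widehat Z_G$ when $X$ is not good, and to $W(V)\mathbf 1\{V\notin G\}$ for all $X$. With (2), we obtain
$$\mathbb E|\widehat Z/Z-1|\le\{(1+B/N)^{T+1}-1\}^{1/2}+2\,\mathbb P(X\text{ is not good})+2\,\mathbb P(U\notin G).$$
By (7) and the choices of $\lambda$ and $N$, this is at most $\varepsilon$ when $C$ is large. Each of the $N(T+1)$ particle moves costs $O(n+\log N)$, which gives the stated cost. $\square$

### A.2 Assumptions and proof of Theorem 2

Let $p_0$ be the dimension of $\theta$, and let $K\ge1$ be a constant.

**Assumption 1.** The parameter space $\Theta$ is compact and convex, with nonempty interior. The prior density is bounded above and away from zero on $\Theta$.

**Assumption 2.** Let $g_\theta$ be the density of one observation when the cut marginals are uniform. Then $\|\sqrt{g_\theta}-\sqrt{g_{\theta'}}\|_2\le K\|\theta-\theta'\|$.

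**Assumption 3.** The pilot satisfies $\sup_\theta\mathbb P_\theta(\|\widehat\theta-\theta\|>Kn^{-1/2}\log n)\le n^{-2p_0-2}$ for large $n$.

Any uniformly root-$n$ consistent estimator based on $X$ provides such a pilot. Apply it to a sufficiently large multiple of $\log n$ disjoint subsamples and take coordinatewise medians. Hoeffding's inequality then gives Assumption 3.

*Proof of Theorem 2.* Put $b=K\log n$ and $\rho=b/\sqrt n$, and write $\Pi$ for the cut posterior. Constants depend only on the quantities in the assumptions.

**Step 1. Error given the data.** Let $\omega(\theta)={\rm vol}(\mathcal B)\,p_{\rm cut}(\theta\mid X)$. Up to a common factor, the weights in Algorithm 2 are $\omega\widehat Z/Z$. For $0\le f\le1$, let $A_f$ be the average of $f\omega\widehat Z/Z$ over the $M$ points. For $x>0$, define
$$e(\theta,X)=\mathbf 1\{\theta\notin\mathcal B\}+\mathbf 1\{\theta\in\mathcal B\}\Big[\mathbb E\big(|\widehat Z/Z-1|\,\big|\,\theta,X\big)+2\cdot\mathbf 1\{\omega(\theta)>x\}\Big].$$
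Split $\omega$ according to whether it exceeds $x$. The bounded part has second moment at most $x$, so
$$\mathbb E\big(|A_f-\Pi f|\,\big|\,X\big)\le\sqrt{x/M}+\Pi e.$$
Also $|A_f/A_1-\Pi f|\le|A_f-\Pi f|+|A_1-1|$, and the right side is at least $1$ when $A_1=0$. The total variation error is therefore at most $2\sqrt{x/M}+\min(1,2\,\Pi e)$.

**Step 2. Comparison with the prior predictive.** For $0<\zeta\le1$, let $Q_{\theta,\zeta}$ be the prior average of $p(\cdot\mid\theta')$ over $\|\theta'-\theta\|\le\zeta/(K\sqrt n)$. By Assumptions 1 and 2,
$$\|p(\cdot\mid\theta)-Q_{\theta,\zeta}\|_{\rm TV}\le\zeta,\qquad Q_{\theta,\zeta}(X)\lesssim(\sqrt n/\zeta)^{p_0}\,p(X),\tag{8}$$
where $p(X)$ is the prior predictive density. The first bound gives $\mathbb P_\theta\{p(X\mid\theta)>2Q_{\theta,\zeta}(X)\}\le2\zeta$. Take $\zeta=\varepsilon'$, and let $x$ be a large constant times $(b/\varepsilon')^{p_0}$. The second bound then gives $\mathbb P_\theta\{\omega(\theta)>x\}\le2\varepsilon'$.

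**Step 3. Averaging over the data.** Apply (8) at $\theta_0$, with $\zeta=\varepsilon/4$, to the bounded variable $\mathbf 1\{\theta_0\in\mathcal B\}\min(1,2\,\Pi e)$. The expected total variation error is at most
$$2\sqrt{x/M}+n^{-2p_0-2}+\frac\varepsilon4+O\big((\sqrt n/\varepsilon)^{p_0}\big)\int\mathbb E_\theta\big[e(\theta,X)\mathbf 1\{\theta_0\in\mathcal B\}\big]\,p(\theta)\,d\theta .$$
The points $\theta$ and $\theta_0$ can both lie in $\mathcal B$ only if $\|\theta-\theta_0\|\le2\rho$. So the integral is at most $n^{-2p_0-2}+O(\rho^{p_0}\varepsilon')$.

Choose $\varepsilon'$ to be a small constant times $\varepsilon(\varepsilon/b)^{p_0}$, and $M=\lceil64x/\varepsilon^2\rceil$. Since $\varepsilon\ge1/n$, the total is at most $\varepsilon$ for large $n$. The cost follows from Theorem 1. $\square$

### A.3 Proof of Theorem 3

The following bound is familiar from differential privacy (Bun and Steinke, 2016).

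**Lemma 2.** If probability densities $g,g'$ satisfy $|\log(g/g')|\le x$, then $\int(g/g')^bg\le\exp\{(b+b^2)x^2/2\}$ for $b>0$.

*Proof.* Let $Y=\log(g/g')$ under $g$. Hoeffding's lemma gives $\mathbb Ee^{tY}\le\exp(t\,\mathbb EY+t^2x^2/2)$. Since $\mathbb Ee^{-Y}=1$, the case $t=-1$ shows that $\mathbb EY\le x^2/2$. Now take $t=b$. $\square$

*Proof of part (i).*

**Step 1. Refreshing one column.** Let $U'$ be $U$ with the order statistics of column $j$ drawn afresh. Write $U_j,U_j'$ for the two versions of that column, and $U_{-j}$ for the other columns. The pair $(U_j,U_j')$ is exchangeable. Hence the density of $(U_j,U_j',U_{-j})$ with respect to the law of $(U_j',U_j,U_{-j})$ is
$$\Lambda=\prod_i\frac{c(U_{ij},U_{i,-j})}{c(U'_{ij},U_{i,-j})}.\tag{9}$$

Let $b=1/(1+2L^2)$, and let $\kappa,\kappa'$ be the maximum in (3) for the two independent sets of order statistics. Condition on $(U_j,U_j')$ and apply Lemma 2 to each row. This gives
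$$\mathbb E\Lambda^b\le\mathbb E\exp\{bL^2n(\kappa+\kappa')^2\}\le(\mathbb Ee^{n\kappa^2})^2\le9,$$
where the last step integrates (3). Put $a=b/(1+b)$. Hölder's inequality now gives
$$\mathbb Ef(U)\le9\{\mathbb Ef(U')\}^a\qquad\text{for all }0\le f\le1.$$

**Step 2. Refreshing all cut columns.** The function $\mathbb E\{f(U')\mid U\}$ also takes values in $[0,1]$, so the inequality can be iterated over the columns. We get $\mathbb Ef(U)\le9^d\{\mathbb Ef(V)\}^{a^d}$. Markov's inequality gives $\mathbb P\{W(V)>xZ\}\le1/x$, and hence
$$\mathbb P\{W(U)>xZ\}\le9^dx^{-a^d}.$$

**Step 3. Truncation.** As in Chatterjee and Diaconis (2018), split $W(V)/Z$ according to whether it exceeds $x$. By (2), the mean of $N$ copies has expected relative error at most $\sqrt{x/N}+2\,\mathbb P\{W(U)>xZ\}$. Take $x=(4\cdot9^d/\varepsilon)^{a^{-d}}$ and $N\ge4x/\varepsilon^2$. $\square$

*Proof of part (ii).* The idea is that small shifts of the marginals hide the position of a submatrix. Hardness of submatrix detection was first derived from planted clique by Ma and Wu (2015).

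**Step 1. The copula.** Fix an integer $q\ge20/(1-\alpha)$. For $k\ge2$, set
$$n=k^{2q},\qquad\delta=k^{-q-4},\qquad w=k^{-14},\qquad\beta=k^{63/4-q}.$$
Let $\varphi$ vanish outside $[0,1]$ and interpolate linearly the values $0,1,0,-1,0$ at $0,\frac14,\frac12,\frac34,1$. For $a=1,\dots,k$, define the strip $I_a=[x_a,x_a+w]$ with $x_a=(a-\frac12)/k$. For $s=0,\dots,k^2-1$, define
$$\varphi_{a,s}(u)=\sum_{h=0}^{k^{q-12}-1}\varphi\Big(\frac{u-x_a}\delta-hk^2-s\Big).$$
These functions integrate to zero. Their supports tile $I_a$, and each support has length $k^{-16}$.

For $S=(s_1,\dots,s_k)$, put $\Phi_S=\sum_a\varphi_{a,s_a}$. Then $\int\Phi_S^2=k^{-15}/3$. Define
$$c_k(u,v)=1+\beta\,\Phi_0(u)\Phi_0(v).$$
This is a copula density with values in $[\frac12,\frac32]$. The function $\Phi_0$ is bounded by $1$ and is $(4/\delta)$-Lipschitz, and $\beta\le\delta^\alpha$. So the $\alpha$-Hölder norms of the $\log c_k$ are uniformly bounded.

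**Step 2. The ranks detect dependence.** Let $P$ be the law of $U$ under $c_k$, and let $\mathbb E_0$ denote expectation under independence. Let $N_j$ be the vector of counts of column $j$ in the $k$ strips and the $k+1$ gaps. Let $R_j$ be the kernel that redraws column $j$ uniformly, subject to keeping its ranks and $N_j$.

The exchangeability argument behind (9) applies again. With data processing, it gives
$${\rm KL}(P\|PR_j)\le\mathbb E\sum_i{\rm KL}\{c_k(U_{ij},\cdot)\,\|\,c_k(U'_{ij},\cdot)\}.$$
Points in gaps contribute zero. By the $\chi^2$ bound on KL, a point in a strip contributes $O(\beta^2\delta^{-2}k^{-15})\,|U_{ij}-U_{ij}'|^2$.

The variances of $m$ uniform order statistics on $[0,1]$ sum to $m/\{6(m+1)\}$. So the squared differences in one strip have expected sum at most $w^2/3$. Therefore
$${\rm KL}(P\|PR_j)=O(\beta^2\delta^{-2}k^{-15}\cdot kw^2)=O(k^{-5/2}).$$
By Pinsker's inequality and the triangle inequality, $\|P-PR_1R_2\|_{\rm TV}\to0$. The density of $PR_1R_2$ is $Z'=\mathbb E_0(W\mid X,N_1,N_2)$. Hence $P(Z'\ge W/2)\to1$.

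Under $P$, the mean of $\log W$ has exact order $n\beta^2(\int\Phi_0^2)^2=k^{3/2}/9$, and its variance is $O(k^{3/2})$. Thus $\log Z'\ge\kappa k^{3/2}$ with probability tending to one, for some $\kappa>0$.

Under independence, $X$, $N_1$ and $N_2$ are independent. So $Z\ge\pi(N_1)\pi(N_2)Z'$, where $\pi$ is the multinomial mass function. Each $N_j$ also has law $\pi$ under $P$, and takes at most $(n+1)^{2k}$ values. Hence $\pi(N_j)\ge(n+1)^{-2k-1}$ with probability tending to one. We conclude that, with $P$-probability tending to one,
$$\log Z\ge\kappa k^{3/2}-O(qk\log k)>\log k.$$
Since $\mathbb E_0Z=1$, the test $Z>k$ proves (a). It also follows that $\mathbb E_0\min(Z,1)\to0$.

**Step 3. The marginals hide the shifts.** Let $T_S$ be the increasing bijection of $[0,1]$ that equals $u+s_a\delta$ on $I_a$ and is linear on each gap. Gaps have length at least $1/(3k)$, so $|T_S'-1|\le3k^3\delta=3/(k\sqrt n)$. Thus $g_S=(T_S^{-1})'$ lies within $6/(k\sqrt n)$ of $1$.

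Apply $T_S$ and $T_{S'}$ to the two coordinates of a draw from $c_k$. The result has copula $c_k$, marginal densities $g_S$ and $g_{S'}$, and joint density
$$g_S(u)\,g_{S'}(v)\,c_{S,S'}(u,v),\qquad\text{where }c_{S,S'}(u,v)=1+\beta\,\Phi_S(u)\Phi_{S'}(v).$$
Its $\chi^2$ divergence from $c_{S,S'}$ is $O(k^{-2}n^{-1})$. Samples of size $n$ from the two densities are therefore within $O(1/k)$ in total variation, uniformly in $S$ and $S'$.

**Step 4. The reduction.** We use a rejection kernel in the manner of Brennan, Bresler and Huleihel (2018). Take a graph as in Conjecture 1. Label the vertices of its first $k$ parts by $(a,s)$, and those of its other $k$ parts by $(a',s')$. Associate each such pair of vertices with the cell $\Gamma={\rm supp}\,\varphi_{a,s}\times{\rm supp}\,\varphi_{a',s'}$.

Draw $n$ uniform points in the square, and let $N_\Gamma$ be the number in $\Gamma$. By Chernoff's bound, all $k^6$ cells have $N_\Gamma\le2nk^{-32}$ with probability $1-o(1)$. Work on this event, where $\beta^2N_\Gamma\le2k^{-1/2}$.

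Let $Q_0$ be the uniform law of $N_\Gamma$ points in $\Gamma$. Let $Q_1=\Lambda Q_0$, where $\Lambda=\prod_i\{1+\beta\varphi_{a,s}(u_i)\varphi_{a',s'}(v_i)\}$. Lemma 2, with $x=2\beta$ and $b=k^{1/4}$, gives
$$\zeta:=\mathbb E_{Q_0}(\Lambda-2)_+\le Q_1(\Lambda>2)\le e^8\,2^{-k^{1/4}}.$$

Redraw the points of $\Gamma$ from $Q_0$ until a draw is accepted. Accept with probability $\min(\Lambda/2,1)$ if the edge is present, and with the complementary probability if it is absent. Stopping after $k$ attempts per cell changes the whole output with probability $o(1)$.

With respect to $Q_0$, the accepted draw has density
$$\frac{\min(\Lambda,2)}{1-\zeta}\ \text{ if the edge is present},\qquad\frac{2-\min(\Lambda,2)}{1+\zeta}\ \text{ if it is absent}.$$
So a planted edge produces $Q_1$ and a fair random edge produces $Q_0$, each up to $O(\zeta)$ in total variation.

Under $c_{S,S'}$, the cell memberships and the points outside the cells have the same law as under the uniform density. Given the memberships, the cells are independent. Those selected by $(S,S')$ have law $Q_1$, and the others have law $Q_0$.

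Since $k^6\zeta\to0$, the null graph is mapped to a uniform sample, and a graph with clique $(S,S')$ is mapped to a sample from $c_{S,S'}$, both up to $o(1)$ in total variation. The map compares explicit piecewise polynomials with independent uniform variables. It can therefore be run in polynomial time at finite precision, with a further error of $o(1)$. By Step 3, a test as in (b) would solve the problem in Conjecture 1 with error sum at most $1/3+o(1)$. This proves (b).

**Step 5. The likelihood.** Let $\widehat Z$ be $\varepsilon$-accurate, and reject independence when $\widehat Z>1$. Under $c_k$, the error is at most $P(Z\le2)+2\varepsilon$. Under independence, it is at most $\mathbb P_0(Z>1/2)+2\,\mathbb E_0|\widehat Z-Z|$, and $\mathbb E_0|\widehat Z-Z|\le\varepsilon$. By Step 2, the errors sum to at most $4\varepsilon+o(1)$ for all marginals. With $\varepsilon=1/20$, (c) follows from (b). $\square$

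### A.4 Proof of Theorem 4

*Proof of part (i).* We enumerate a few coarse variables and show that the remaining integral is log-concave. Koehler, Lee and Risteski (2022) use a related strategy for Ising models.

We rely on the following result (Lovász and Vempala, 2006; see also Ge, Lee and Lu, 2020). Let $f$ be a $\frac12$-strongly convex function with a $\frac32$-Lipschitz gradient and a known minimizer. In time polynomial in the dimension and $1/\varepsilon$, one can estimate $\int e^{-f}$ within a factor $1\pm\varepsilon$ with probability $3/4$. One can also sample the density proportional to $e^{-f}$ within $\varepsilon$ in total variation.

**Step 1. Conditioning on counts.** Divide $[0,1]$ into $J=\lceil C_1L\rceil$ intervals of length $h=1/J$, where $C_1$ is a large absolute constant. Condition on the number of points of each cut column in each interval. There are at most $(n+1)^{Jd}$ count vectors, with known multinomial probabilities. It suffices to estimate $\mathbb E\{W(V)\mid X,\text{counts}\}$ for each one. Medians of repeated runs make all these estimates succeed together.

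Consider an interval $[x,x+h]$ containing $m-1$ points. Its order statistics are $x+hS_l/S_m$ for $l<m$, where $S_l=\frac12\sum_{i\le2l}g_i^2$ and $g\in\mathbb R^{2m}$ is standard normal. Let $H^\circ$ be $\log W$ as a function of all these normal vectors. It depends only on their directions.

**Step 2. A log-concave integral.** Fix a smooth positive function $\chi$ on $[0,\infty)$ with $s\chi(s)\le1$, and with equality for $s\ge1/4$. Let $H^*$ be $\log W$ at the modified points
$$x+h\,(S_l/m)\,\chi(S_m/m).$$
For any coordinate projection $P_l$, the function $y\mapsto\frac12\|P_ly\|^2\chi(\frac12\|y\|^2)$ has gradient and Hessian bounded in norm by an absolute constant $C_2$. Take $y=g/\sqrt m$. Each modified point then has gradient of norm at most $hC_2/\sqrt m$ and Hessian of norm at most $hC_2/m$.

Each normal vector moves fewer than $m$ points, and different vectors move different points. By the chain rule, $\nabla H^*$ is Lipschitz with constant at most $Lh^2C_2^2+LhC_2$, which is at most $\frac12$ for large $C_1$. Thus $f(g)=\frac12\|g\|^2-H^*(g)$ meets the conditions above. It is even, so its minimizer is $0$.

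**Step 3. Removing the modification.** Let $\mathcal A$ be the event that $S_m\ge m/4$ in every interval. It is independent of $H^\circ$, and $H^*=H^\circ$ on $\mathcal A$. With $\mu$ the law with density proportional to $e^{-f}$,
$$\mathbb Ee^{H^\circ}=\mathbb Ee^{H^*}\,\frac{\mu(\mathcal A)}{\mathbb P(\mathcal A)}.$$
Here $\mathbb P(\mathcal A)$ is an explicit product of gamma probabilities. Chernoff's bound gives $\mathbb P(S_m<m/4)\le e^{-m/2}$, so $\mathbb P(\mathcal A)\ge3^{-Jd}$.

Each interval with $S_m<m/4$ adds at most $Lhm\le m/2$ to $H^*-H^\circ$. Hence $\mathbb Ee^{H^*}\le2^{Jd}\,\mathbb Ee^{H^\circ}$, and so $\mu(\mathcal A)\ge6^{-Jd}$. We can therefore estimate $\mu(\mathcal A)$ to relative error $O(\varepsilon)$ from $O(6^{Jd}\varepsilon^{-2})$ samples, each accurate to $6^{-Jd}\varepsilon$ in total variation. We estimate $\mathbb Ee^{H^*}$ by log-concave integration. The total cost is $n^{O(dL)}\varepsilon^{-O(1)}$. $\square$

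*Proof of part (ii).* We may assume $1<\alpha<2$.

**Step 1. The copula.** Fix an integer $q\ge22/(2-\alpha)$. Let $\phi$ be smooth, supported in $[0,1]$, symmetric about $\frac12$, equal to $1$ on $[\frac18,\frac78]$, and with values in $[0,1]$. For $k=8,16,32,\dots$, put
$$\delta_k=k^{-q},\qquad\beta_k=k^{22-2q},\qquad\Phi_k(u)=\phi(ku-1)\sin(2\pi u/\delta_k).$$
Each $\Phi_k$ is supported in $[1/k,2/k]\subset[0,\frac14]$ and is odd about the midpoint of $[1/k,2/k]$. Hence
$$c(u,v)=1+\sum_k\beta_k\Phi_k(u)\Phi_k(v)$$
is a positive copula density. The $k$th term has gradient $O(\beta_k/\delta_k)$ and Hessian $O(\beta_k/\delta_k^2)$. Since $\beta_k\le\delta_k^\alpha$ and the supports do not overlap, $\log c$ has smoothness $\alpha$.

**Step 2. The ranks.** Finding the size of a maximum cut of a graph is NP-hard (Garey, Johnson and Stockmeyer, 1976). We encode it by a bilinear form, as do Alon and Naor (2006). Let $k$ be a power of two, at least the numbers of vertices and edges. Let $B$ be the signed edge–vertex incidence matrix, padded with zeros to size $k\times k$. Then
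$${\rm OPT}=\max_{\xi,\xi'\in[-1,1]^k}\xi^\top B\xi'$$
is attained at sign vectors, and it equals twice the size of a maximum cut.

Write $\delta=\delta_k$ and $\beta=\beta_k$, and set
$$n=k^{2q},\qquad w=k^{-14},\qquad h=k^{2q-18},\qquad x_a=\frac5{4k}+\frac a{2k^2}\quad(a=1,\dots,k).$$
Each $x_a$ is a multiple of $\delta$, and $h\beta=k^4$.

A rank $r$ lies in strip $a$ if $r/n\in[x_a,x_a+w)$. It has type $(a,+)$ if, in addition, the fractional part of $r/(n\delta)$ lies in $[\frac14,\frac14+k^{-3})$. It has type $(a,-)$ if that fractional part lies in $[\frac34,\frac34+k^{-3})$. There are $kh$ ranks of each type.

For each $B_{ab}\ne0$, pair $h$ unused first ranks of type $(a,{\rm sign}\,B_{ab})$ with $h$ unused second ranks of type $(b,+)$. Call these pairs special. Pair every other rank at most $n/2$, in either column, with a rank above $n/2$ in the other column. Pair the remaining ranks arbitrarily. We show that
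$$\log Z=k^4\{{\rm OPT}+O(1/k)\}.\tag{10}$$

**Step 3. Upper bound.** In each column, let $e_r=V_{(r)}-r/n$. Define three events, each required to hold in both columns:

- $\mathcal E_1$: all $|e_r|\le1/5$;
- $\mathcal E_2$: all $|e_r|\le1/(16k)$;
- $\mathcal E_3$: $|e_r-e_{r'}|\le k^{-3}\delta$ whenever $r$ and $r'$ lie in the same strip.

On $\mathcal E_1$, every pair that is not special has a coordinate above $\frac14$, so it contributes a factor $1$ to $W$. On $\mathcal E_2\cap\mathcal E_3$, a rank of type $(a,\pm)$ has
$$\Phi_k(V_{(r)})=\pm\xi_a+O(k^{-3}),\qquad\text{where }\xi_a=\cos(2\pi e_{nx_a}/\delta).$$
Write $\xi$ and $\xi'$ for these vectors in the two columns. On $\mathcal E_2\cap\mathcal E_3$,
$$\log W=k^4\{\xi^\top B\xi'+O(1/k)\}.\tag{11}$$

The other events contribute $o(1)$ to $Z$, as follows.

- By (3), $\mathbb P(\mathcal E_1^c)\le4e^{-2n/25}$, while always $W\le e^{n\beta_8}\le e^{n/25}$.
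- By (3), $\mathbb P(\mathcal E_2^c)\le4e^{-n/(128k^2)}$, while $W\le e^{k^2h}=e^{n/k^{16}}$ on $\mathcal E_1$.
- The difference $V_{(r+l)}-V_{(r)}$ has the law of $V_{(l)}$. For $l\le nw$, Bernstein's inequality for binomial counts shows that it deviates from $l/n$ by more than $k^{-3}\delta$ with probability at most $2\exp(-\kappa nk^{-6}\delta^2/w)=2e^{-\kappa k^8}$, for an absolute $\kappa>0$. So $\mathbb P(\mathcal E_3^c)\le4n^2e^{-\kappa k^8}$, while $W\le e^{k^2h\beta}=e^{k^6}$ on $\mathcal E_2$.

Since ${\rm OPT}\ge0$, this proves the upper bound in (10).

**Step 4. Lower bound.** Choose targets $e_a^*\in\{0,\delta/2\}$ in each column that produce optimal sign vectors. The $k+1$ spacings $p_a$ determined by $V_{(nx_1)},\dots,V_{(nx_k)}$ have a Dirichlet law. Its density is at least $1$ at its mode $p^*$. At any other point $p$, the log density is lower by
$$(n-k)\,{\rm KL}(p^*\|p)\le n\sum_a\frac{(p_a-p_a^*)^2}{p_a}.$$

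On the box where $|e_{nx_a}-e_a^*|\le k^{-3}\delta$ for all $a$, we have $|p_a-p_a^*|=O(\delta)$ and $p_a\ge1/(4k^2)$. Since $n\delta^2=1$, the last display is $O(k^3)$ there. The box has volume $e^{-O(k\log k)}$. So both columns lie in their boxes with probability at least $e^{-O(k^3)}$.

This probability is much larger than $\mathbb P(\mathcal E_2^c\cup\mathcal E_3^c)$. On the boxes, $\xi^\top B\xi'={\rm OPT}+O(1/k)$. Equation (11) now gives the lower bound in (10).

An approximation to $Z$ within a factor $\exp(n^{1/q})=\exp(k^2)$ therefore determines the integer ${\rm OPT}$ for large $k$. The ranks are constructed in time polynomial in $k$. $\square$

## B Primitive conditions: proof of Lemma 1

Suppose $c$ is the copula density of a vector $y$ with density $f$, marginal densities $g_j$ and marginal distribution functions $G_j$. Then $\ell=\log f(y)-\sum_j\log g_j(y_j)$, where $t_j$ is the logit of $G_j(y_j)$. With $J_j=G_j(1-G_j)/g_j$,
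$$\frac{dy_j}{dt_j}=J_j,\qquad\frac{d^2y_j}{dt_j^2}=J_j\{1-2G_j-J_j(\log g_j)'\}.$$
If $J_j$ and $J_j(\log g_j)'$ are bounded, it suffices to bound the first two derivatives of $\log f$ and $\log g_j$ in $y$.

Both quantities are bounded when $g_j$ is smooth, positive and log-concave. Indeed, the tail probability beyond a point on either side of the mode is at most $g_j/|(\log g_j)'|$. Moreover, $|(\log g_j)'|$ is bounded away from zero outside a compact set.

**Gaussian and skew-normal.** Here $f(y)\propto\exp(-y^\top\Omega^{-1}y/2)\,\Phi(a^\top y)$, where $\Omega$ is a nonsingular correlation matrix and $\Phi$ is the normal distribution function. The marginals are skew-normal, and so log-concave. Since $(\log\Phi)''\in(-1,0)$, the second derivatives of $\log f$ and $\log g_j$ are bounded, and the first derivatives are $O(1+\|y\|)$. Each $g_j$ is at most twice the standard normal density, so $|y_j|=O(1+\sqrt{|t_j|})$. Hence $L(r)=O(\sqrt r)$.

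**Clayton.** For parameter $\psi>0$, take $y_j=-\log(u_j^{-\psi}-1)$. Then
$$f(y)\propto e^{-\sum_jy_j}\Big(1+\sum_je^{-y_j}\Big)^{-d-1/\psi},$$
and the marginals have the same form with $d=1$. The logarithm of a sum of exponentials of linear functions is convex, with bounded first and second derivatives. So the marginals are log-concave and $L$ is bounded.

**Student t and skew-t.** The density of Azzalini and Capitanio (2003) is proportional to
$$(\nu+Q)^{-(\nu+d)/2}\,T_{\nu+d}\Big(a^\top x\sqrt{(\nu+d)/(\nu+Q)}\Big),\qquad Q=x^\top\Omega^{-1}x,$$
where $T_{\nu+d}$ is a t distribution function. Its argument is bounded. For $m=1,2$, the $m$th derivatives of that argument and of $\log(\nu+Q)$ are $O((1+\|x\|)^{-m})$.

Put $x_j=\sinh y_j$. Then $\log f$, which includes the Jacobian term $\sum_j\log\cosh y_j$, has bounded first and second derivatives in $y$. The marginals of $x$ are skew-t, so the same holds for $\log g_j$. Finally, $g_j$ and $G_j(1-G_j)$ both have exact order $e^{-\nu|y_j|}$, so $J_j$ is bounded.

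**Gumbel.** For parameter $\psi\ge1$, let $v_j=-\log u_j$ and $R=(\sum_jv_j^\psi)^{1/\psi}$. Differentiating the generator gives
$$\ell=-R+\sum_jv_j+(\psi-1)\sum_j\log v_j-d\psi\log R+\log P(R),$$
where $P$ is a polynomial. Its coefficients are nonnegative, by induction from the identity
$$-\frac d{ds}\big(e^{-s^a}s^{ak-m}\big)=e^{-s^a}s^{-m-1}\{a\,s^{a(k+1)}+(m-ak)s^{ak}\},\qquad a=1/\psi,\ k\le m.$$

The first two derivatives of $v_j$ in $t_j$ are at most $\min(1,v_j)$ in absolute value. So those of $\log v_j$ are bounded. The same follows for $\log R$ and $\log P(R)$, which are built from logarithms of sums of exponentials of the $\log v_j$.

Finally, $|\partial R/\partial v_j|\le1$ and $|\partial^2R/\partial v_j\partial v_k|\le(\psi-1)/\max(v_j,v_k)$. Hence $R$ also has bounded first and second derivatives in $t$.

**Frank, reflections and mixtures.** The Frank density is smooth and positive on the closed cube, so $L$ is bounded. A reflection replaces $t_j$ by $-t_j$. For a finite mixture, $\ell$ is the logarithm of a weighted sum of the exponentials of the component functions, which preserves bounded first and second derivatives. $\square$
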